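# A short proof of the free boundary theorem for the obstacle problem with Sobolev coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Focardi, Geraci and Spadaro on the free boundary in the obstacle problem with $W^{1,p}$ coefficients, $p>n$. It uses linear elliptic estimates, Whitney's extension theorem and an elementary identity for the average of the Hessian over a ball. No result on the obstacle problem is assumed. The proof needs only Dini continuity of the right-hand side, so the logarithmic Dini conditions of the original theorem can be dropped.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open, and let $\psi\in C^{1,1}_{\rm loc}(\Omega)$. Let $w$ minimize
$$\int_\Omega \big(A\nabla v\cdot\nabla v+2hv\big)$$
among the functions $v\in W^{1,2}(\Omega)$ with $v\ge\psi$ and given boundary values. We assume:

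- **(H1)** $A\in W^{1,p}(\Omega;\mathbb R^{n\times n})$ with $p>n$.
- **(H2)** $A$ is symmetric and continuous, and $\Lambda^{-1}I\le A\le\Lambda I$.
- **(H3)** $f:=h-\operatorname{div}(A\nabla\psi)\ge c_0>0$, and the modulus of continuity $\omega_f$ of $f$ satisfies $\int_0^1\omega_f(t)\,dt/t<\infty$.

Put $u=w-\psi$, $\Gamma=\partial\{u=0\}\cap\Omega$ and $\alpha=1-n/p$. Fix $\gamma\in(\alpha,1)$ and set
$$\omega(t)=\omega_f(t)+t^\alpha,\qquad \sigma(s)=\int_0^1\min\{1,s/t\}^\gamma\,\omega(t)\,\frac{dt}{t}.$$
By dominated convergence, $\sigma(s)\to0$ as $s\to0$.

**Theorem.** *Assume (H1)–(H3). Then $w\in W^{2,p}_{\rm loc}\cap C^{1,\alpha}_{\rm loc}(\Omega)$, and $\Gamma$ is the disjoint union of two sets $\mathrm{Reg}$ and $\mathrm{Sing}$ with the following properties.*

*(i) $\mathrm{Reg}$ is relatively open. Near each of its points, $\Gamma$ is a $C^1$ hypersurface whose unit normal satisfies*
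$$|\nu(x)-\nu(x')|\le C\sigma(|x-x'|).$$
*If $f\in C^{0,\beta}$, this hypersurface is $C^{1,\min\{\alpha,\beta\}}$. For $x\in\mathrm{Reg}$, the functions $r^{-2}u(x+ry)$ converge as $r\to0$ to a positive multiple of $(y\cdot\nu(x))_+^2$.*

*(ii) For $x\in\mathrm{Sing}$, the functions $r^{-2}u(x+ry)$ converge to $\frac12G(x)y\cdot y$, where $0\ne G(x)\ge0$ and $G$ is continuous on $\mathrm{Sing}$. Thus $\mathrm{Sing}=\bigcup_{k=0}^{n-1}S_k$ with $S_k=\{\dim\ker G=k\}$. Near each point of $S_k$, the set $\mathrm{Sing}$ lies in a $k$-dimensional $C^1$ submanifold. In particular, countably many such submanifolds cover $S_k$.*

### 1.2 Previous results

For smooth data the theorem is due to Caffarelli [C1, C2]. It was extended to Lipschitz $A$ by Focardi, Gelli and Spadaro [FGeS], and to fractional Sobolev $A$ by Geraci [Ge].

Focardi, Geraci and Spadaro [FGS, Theorem 1.1] treated $A\in W^{1,p}$. They assume in addition

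- **(H4)** $\int_0^1\omega_f(t)|\log t|^a\,dt/t<\infty$,

with $a>2$ for (i) and $a\ge1$ for (ii). Andreucci and Focardi [AF] later treated Hölder continuous $A$ and $f$. Their class of matrices is larger than the one considered here.

These variable-coefficient proofs follow one scheme. They establish perturbed versions of the monotonicity formulas of Weiss [We] and Monneau [M1], classify the homogeneous blow-ups, and apply Weiss's epiperimetric inequality.

For $A=I$, the Dini condition is known to suffice, by Blank [B] and Monneau [M2]; see [LM] for the parabolic case. At singular points, [M2] and [LM] use refinements of the two monotonicity formulas. The textbook proof for the Laplacian [FR] uses both formulas and the boundary Harnack principle. Savin and Yu [SY] treat singular points of fully nonlinear problems without monotonicity formulas, by a considerably longer iteration involving the thin obstacle problem.

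The statement in [FGS] calls the normal "absolutely continuous". The same phrase appears in [Ge], followed by "with a modulus of continuity". We prove it in that sense, with the explicit absolutely continuous modulus $\sigma$. Absolute continuity of $\nu$ itself along curves is false, even for $A=I$ and Hölder $f$; see §6.1.

### 1.3 What is new

The main contribution is the proof. One linear identity, Lemma 2, yields both the dichotomy between regular and singular points and the uniqueness and continuity of singular blow-ups.

| Step | In [FGS] | Here |
|---|---|---|
| Nondegeneracy | quoted from [BH] | a short iteration |
| Dichotomy | Weiss formula and classification of homogeneous solutions | convexity and Lemma 2 |
| Regular points | Weiss formula and epiperimetric inequality | one linearization in $L^2$ |
| Singular points | Weiss and Monneau formulas | Lemma 2 |

Everything in the last column is proved below. We also avoid the Alt–Caffarelli–Friedman formula, the boundary Harnack principle and $C^{1,1}$ estimates. The errors caused by the coefficients enter linearly and are summed over scales only once, which is why (H4) is not needed.

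Several ideas are borrowed.

- The freezing of coefficients is that of [FGS, M1], and nondegeneracy for rough coefficients is due to Blank and Hao [BH].
- Convexity of global solutions and the use of Whitney's theorem are Caffarelli's.
- Compactness arguments at regular points appear in [We, M2].
- Comparison with an arbitrary fixed polynomial is Monneau's idea. Lemma 5 is a finite-dimensional substitute for his formula.
- The trace-free averaged Hessian is the projection onto harmonic quadratics used in [ASW, ALS].
- As I recall it, the preprint [CLW] proves uniqueness of blow-ups in the superconductivity problem from a differential equation for such a projection and a Lyapunov identity. That idea is close to §5. I cite it from memory and use no result from it.

### 1.4 Tools

Besides basic facts on harmonic functions and Sobolev spaces, we use two standard results.

**(L) Linear estimates.** *Let $\tilde A\in W^{1,p}(B_4)$ satisfy (H2), and let $0\le v\in W^{1,2}(B_4)$ solve $\operatorname{div}(\tilde A\nabla v)=g\in L^\infty(B_4)$. Then $v\in W^{2,p}_{\rm loc}(B_4)$ and*
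$$\|v\|_{W^{2,p}(B_1)}\le C\big(v(0)+\|g\|_\infty\big).$$
*If $g\ge0$, then also $\sup_{B_1}v\le C\|v\|_{L^2(B_2)}$. The constants depend only on $n,p,\Lambda$ and a bound for $\|\nabla\tilde A\|_{L^p}$.*

The supremum bounds are the local maximum principle and Harnack's inequality [GT, 8.17, 8.18]. The gradient is then locally bounded [GT, 8.32, 8.36], so difference quotients give $v\in W^{2,2}_{\rm loc}$. Finally, the $L^p$ theory [GT, 9.11, 9.16] applies to $\tilde A:D^2v=g-\operatorname{div}\tilde A\cdot\nabla v$.

**(W) Whitney's theorem** [Wh], in a special case. *Let $K\subset\mathbb R^n$ be compact and $G:K\to\mathbb R^{n\times n}$ continuous. Suppose $G(x)(x'-x)=o(|x'-x|)$ uniformly for $x,x'\in K$. Then there is $F\in C^1(\mathbb R^n;\mathbb R^n)$ with $F=0$ and $DF=G$ on $K$.*

We also use the auxiliary function
$$\eta(s)=s^\gamma\int_s^1\omega(t)\,t^{-1-\gamma}\,dt.$$
The ratio $\eta(s)/s^\gamma$ is nonincreasing, and Fubini's theorem gives $\sigma(s)=\gamma\int_0^s\eta(t)\,dt/t$. Since $\omega$ is nondecreasing, for $s\le1/2$ we have
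$$s^\gamma\le\omega(s)\le C\eta(s),\qquad \sum_{j\ge0}\eta(2^{-j}s)\le C\sigma(s).\tag{1}$$

## 2. The equation and its rescalings

**The equation.** The function $u$ minimizes $\int(A\nabla v\cdot\nabla v+2fv)$ under compactly supported perturbations that keep $v\ge0$. Let $0\le\varphi\in C_c^\infty(\Omega)$ and let $t\downarrow0$.

The competitor $u+t\varphi$ gives $\operatorname{div}(A\nabla u)\le f$. The competitor $(u-t\varphi)_+$ does not increase $\int fv$, and its gradient energy is at most that of $u-t\varphi$. This gives $\operatorname{div}(A\nabla u)\ge0$.

By (L), $u$ and hence $w$ belong to $W^{2,p}_{\rm loc}\subset C^{1,\alpha}_{\rm loc}$. Two-sided variations are allowed in the open set $\{u>0\}$, while $\nabla u$ and $D^2u$ vanish a.e. on $\{u=0\}$. Therefore
$$\operatorname{div}(A\nabla u)=f\chi_{\{u>0\}}.\tag{2}$$

From now on, $K$ is a compact subset of $\Gamma$. Constants, and the meaning of "small $r$", may depend on $K$ and the data. For $z$ near $K$, the matrix $\tilde A(y)=A(z+ry)$ satisfies $\|\nabla\tilde A\|_{L^p(B_4)}\le Cr^\alpha$. So (L) applies to $r^{-2}u(z+ry)$ with uniform constants.

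**Nondegeneracy.** There is $c_*>0$ such that, for $z$ near $K$ and small $r$,
$$m(r):=r^{-2}\sup_{B_r(z)}u\le c_*\quad\Longrightarrow\quad u(z)=0.\tag{3}$$
To see this, let $v(y)=r^{-2}u(z+ry)$, and take $0\le\varphi\in C_c^\infty(B_4)$ equal to $1$ on $B_2$. By (2),
$$c_0\,|\{v>0\}\cap B_2|\le\int v\operatorname{div}(\tilde A\nabla\varphi)\le Cm(4r).$$
Hence $m(r)\le C\|v\|_{L^2(B_2)}\le C_1m(4r)^{3/2}$. With $c_*=C_1^{-2}$, the bound $m\le c_*$ passes from each radius to a quarter of it. Iterating gives $u(z)=0$.

**Rescalings.** For $x\in K$ put
$$T_x=\big(A(x)/f(x)\big)^{1/2},\qquad u_{x,r}(y)=r^{-2}u(x+rT_xy).$$
The map $(x,r)\mapsto u_{x,r}\in C^1(\overline B_1)$ is continuous for small $r>0$. Define $E_{x,r}$ by
$$\Delta u_{x,r}=\chi_{\{u_{x,r}>0\}}+E_{x,r}.$$
Then
$$\|u_{x,r}\|_{W^{2,p}(B_1)}\le C,\qquad \|E_{x,r}\|_{L^p(B_1)}\le C\omega(r).\tag{4}$$
The first bound follows from (L), because $u(x)=0$. For the second, write $z=x+rT_xy$. By (2),
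$$f(x)E_{x,r}(y)=\big(f(z)-f(x)\big)\chi_{\{u>0\}}(z)+\big(A(x)-A(z)\big):D^2u(z)-\operatorname{div}A(z)\cdot\nabla u(z).$$
By the first bound and Morrey's inequality, the three terms have $L^p(B_1)$ norms at most $C\omega_f(r)$, $Cr^\alpha$ and $Cr^{-n/p}\cdot r$.

For a function $U$, write $U_R(y)=R^{-2}U(Ry)$, so that $(u_{x,r})_R=u_{x,Rr}$. By (4), every sequence $v_k=u_{x_k,r_k}$ with $x_k\in K$ and $r_k\to0$ has a subsequence converging in $C^1_{\rm loc}(\mathbb R^n)$ and weakly in $W^{2,p}_{\rm loc}$. We call the resulting functions **$K$-limits**. The centres $x_k$ are allowed to move.

**Lemma 1.** *Let $U=\lim v_k$ be a $K$-limit. Then*
$$0\le U\le C|y|^2,\qquad \Delta U=\chi_{\{U>0\}},\qquad \sup_{R>0}\|U_R\|_{W^{2,p}(B_1)}\le C.$$
*If $U$ vanishes near a compact set, then so does $v_k$ for large $k$. In particular, $0\in\partial\{U>0\}$.*

*Proof.* The bounds follow from (4), as does the equation $\Delta U=1$ in $\{U>0\}$. On $\{U=0\}$ we have $D^2U=0$ a.e. The vanishing statement follows from (3) and locally uniform convergence. Finally, $U(0)=0$, and no $v_k$ vanishes identically near $0$. ∎

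## 3. The averaged Hessian and the dichotomy

For $v$ of class $W^{2,p}$ near $\overline B_r$, define
$$M_v(r)=\frac In+\frac1{|B_r|}\int_{B_r}\Big(D^2v-\frac{\Delta v}{n}I\Big).$$
This is a symmetric matrix of trace $1$, and $M_v(r)=M_{v_r}(1)$. If $v=\frac12Qy\cdot y$ with $Q$ symmetric of trace $1$, then $M_v=Q$. By the divergence theorem, $M_v(1)$ is continuous under $C^1(\overline B_1)$ convergence of $v$.

Throughout, $\theta=y/|y|$.

**Lemma 2.** *For $0<s<r$,*
$$M_v(r)-M_v(s)=\int_{B_r\setminus B_s}(1-\Delta v)\,\kappa\,dy,\qquad\text{where}\quad \kappa(y)=\frac{I-n\,\theta\otimes\theta}{n|B_1|\,|y|^n}.$$

*Proof.* By cutoff and approximation, we may assume $v\in C_c^\infty(\mathbb R^n)$. Let $\Theta$ be a radial function with
$$\nabla\Theta=\frac{y}{n|B_1|\max\{|y|,r\}^n}.$$
Its Hessian is $I/(n|B_r|)$ in $B_r$ and $\kappa$ outside. Thus $\Delta\Theta=\chi_{B_r}/|B_r|$. Integration by parts gives $\int\Delta\Theta\,D^2v=\int\Delta v\,D^2\Theta$, that is,
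$$M_v(r)=\frac In+\int_{|y|>r}\kappa\,\Delta v.$$
Subtract the same formula for $s$, and note that $\kappa$ has mean zero on spheres. ∎

**Lemma 3.** *Let $U$ be a $K$-limit. Either $U=\frac12Qy\cdot y$ with $Q\ge0$ and $\operatorname{tr}Q=1$, or there is a unit vector $e$ such that $U_R\to\frac12(y\cdot e)_+^2$ in $C^1_{\rm loc}$ as $R\to0$.*

*Proof. Step 1: $U$ is convex.* Fix $\xi\ne0$ and let
$$g(y)=2U(y)-U(y+\xi)-U(y-\xi).$$
Where $g>0$ we have $U>0$, and so $\Delta g\ge2-1-1=0$. Thus $g_+$ is subharmonic.

By the Hessian bound in Lemma 1, the functions $g(R\,\cdot)$ are bounded in $L^p(B_1)$ for $R\ge|\xi|$. The mean value inequality on large balls gives
$$m:=\sup g_+\le\liminf_{R\to\infty}\frac1{|B_R|}\int_{B_R}g_+<\infty.$$
Suppose $m>0$. Since $g_+\le m$, this inequality forces $g(R\,\cdot)\to m$ in measure on $B_1$. By the $L^p$ bound, the convergence holds in $L^1(B_1)$.

Along a sequence $R\to\infty$, the functions $U_R$ converge in $C^1_{\rm loc}$ to some $V\ge0$ with $V(0)=0$. In distributions,
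$$g(Ry)=R^2\big[2U_R(y)-U_R(y+\xi/R)-U_R(y-\xi/R)\big]\to-\partial_{\xi\xi}V.$$
So $\partial_{\xi\xi}V=-m$ in $B_1$. Then $V(t\xi)+V(-t\xi)=-mt^2<0$ for small $t\neq0$, a contradiction. Hence $g\le0$ for every $\xi$, and $U$ is convex.

*Step 2: the contact set.* The set $Z=\{U=0\}$ is closed and convex, and $0\in\partial Z$. If $|Z|=0$, then $\Delta U=1$ and $0\le U\le C|y|^2$. Liouville's theorem gives the first alternative.

Otherwise $Z$ has an interior point $y_0$. It also lies in a half-space $\{y\cdot e\le0\}$ with $|e|=1$. As $R\downarrow0$, the sets $Z/R$ increase to a convex cone $\mathcal C$ in the same half-space. By Lemma 2,
$$M_U(R)-M_U(R/2)=\int_{(Z/R)\cap(B_1\setminus B_{1/2})}\kappa\ \longrightarrow\ \int_{\mathcal C\cap(B_1\setminus B_{1/2})}\kappa.$$
Since $M_U$ is bounded, summing over $R=2^{-j}$ shows that the limit is zero. This means
$$\int_{\mathcal C\cap\partial B_1}\theta\otimes\theta=\frac{\mathcal H^{n-1}(\mathcal C\cap\partial B_1)}{n}\,I=|\mathcal C\cap B_1|\,I.$$

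Apply the divergence theorem to the field $(y\cdot e)\,y_0$ in $\mathcal C\cap B_1$. With $N$ the outer normal of $\mathcal C$, we obtain
$$\int_{\partial\mathcal C\cap B_1}(y\cdot e)(y_0\cdot N)=(e\cdot y_0)\,|\mathcal C\cap B_1|-\int_{\mathcal C\cap\partial B_1}(\theta\cdot e)(\theta\cdot y_0)=0.$$
On $\partial\mathcal C$ we have $y\cdot e\le0$. We also have $y_0\cdot N<0$ a.e., because $y_0$ is interior to the convex cone. Hence $\partial\mathcal C\subset\{y\cdot e=0\}$, and the interior of $\mathcal C$ is $\{y\cdot e<0\}$.

Any subsequential limit $V$ of $U_R$ as $R\to0$ therefore vanishes on $\{y\cdot e<0\}$ and solves $\Delta V=\chi_{\{y\cdot e>0\}}$. The function $V-\frac12(y\cdot e)_+^2$ is harmonic and vanishes on a half-space, so it is zero. ∎

## 4. Regular points

For $|e|=1$ and $t\in\mathbb R$, let $H_{e,t}(y)=\frac12(y\cdot e-t)_+^2$. Define
$$\varepsilon(x,r)=\min_{e,t}\|u_{x,r}-H_{e,t}\|_{L^2(B_1)}.$$
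The minimum is attained with some $t\le1$, and it is continuous in $x$. The family $\{H_{e,t}\}$ is invariant under rescaling, so
$$\varepsilon(x,\lambda r)\le\lambda^{-2-n/2}\varepsilon(x,r)\qquad(0<\lambda\le1).\tag{5}$$
We set
$$\mathrm{Reg}=\Big\{x\in\Gamma:\liminf_{r\to0}\varepsilon(x,r)=0\Big\},\qquad \mathrm{Sing}=\Gamma\setminus\mathrm{Reg}.$$

The translation parameter $t$ absorbs the linear Taylor term in the next proof, so we never have to show that this term vanishes.

**Lemma 4.** *There are $\rho\in(0,\frac14)$ and $\delta>0$ such that, if $x\in K$, $r\le\delta$ and $\varepsilon(x,r)\le\delta$, then*
$$\varepsilon(x,\rho r)\le\rho^\gamma\varepsilon(x,r)+\omega(r)/\delta.$$

*Proof.* We choose $\rho=\rho(n,\gamma)$ at the end. If no $\delta$ works, there are $x_k\in K$ and $r_k\to0$ with $\varepsilon_k:=\varepsilon(x_k,r_k)\to0$ and
$$\varepsilon(x_k,\rho r_k)>\rho^\gamma\varepsilon_k+k\,\omega(r_k).\tag{6}$$
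By (5), $\varepsilon_k>0$ and $\omega(r_k)/\varepsilon_k\to0$.

Let $v_k=u_{x_k,r_k}$, and let $H_k=H_{e_k,t_k}$ attain the minimum, with $t_k\le1$. The $t_k$ are bounded by (4). Along a subsequence, $e_k\to e$, $t_k\to t$, and $v_k$ tends to a $K$-limit equal to $H_{e,t}$ in $B_1$. Lemma 1 forces $t=0$.

Put $\phi_k=(v_k-H_k)/\varepsilon_k$, so that $\|\phi_k\|_{L^2(B_1)}=1$. By (4),
$$\Delta\phi_k=\frac{\chi_{\{v_k>0\}}-\chi_{\{H_k>0\}}}{\varepsilon_k}+g_k,\qquad g_k\to0\ \text{ in }L^2(B_1).$$
Wherever the first term is nonzero, it has the sign of $\phi_k$. Thus $\phi_k\Delta\phi_k\ge\phi_kg_k$. Multiplying by a squared cutoff and integrating by parts bounds $\phi_k$ in $W^{1,2}(B_{1/2})$. A subsequence converges in $L^2(B_{1/2})$ to some $\phi\in W^{1,2}(B_{1/2})$ with $\|\phi\|_{L^2}\le1$.

On compact subsets of $B_{1/2}\cap\{y\cdot e>0\}$, both $v_k$ and $H_k$ are eventually positive, so $\phi$ is harmonic there. On compact subsets of $B_{1/2}\cap\{y\cdot e<0\}$, both eventually vanish by Lemma 1, so $\phi=0$ there. In particular, $\phi$ has zero trace on $\{y\cdot e=0\}$. Odd reflection and Taylor's formula give $b_0\in\mathbb R$ and $b\perp e$ with
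$$|\phi(y)-(y\cdot e)_+(b_0+b\cdot y)|\le C_n|y|^3\qquad\text{in }B_{1/4}.$$

Let $\tilde H_k=H_{\tilde e_k,\tilde t_k}$, where
$$\tilde e_k=\frac{e_k+\varepsilon_kb}{|e_k+\varepsilon_kb|}=e_k+\varepsilon_kb+o(\varepsilon_k),\qquad \tilde t_k=t_k-\varepsilon_kb_0.$$
Then $(\tilde H_k-H_k)/\varepsilon_k\to(y\cdot e)_+(b_0+b\cdot y)$ uniformly in $B_1$. Hence
$$\varepsilon(x_k,\rho r_k)\le\rho^{-2-n/2}\|v_k-\tilde H_k\|_{L^2(B_\rho)}\le\big(C_n'\rho+o(1)\big)\varepsilon_k.$$
This contradicts (6) if $\rho$ is chosen with $C_n'\rho<\rho^\gamma$. ∎

**Iteration.** Choose $0<r_1\le\min\{\delta,\rho\}$ with $\omega(r_1)\le(1-\rho^\gamma)\delta^2$. Suppose $x\in K$ and $\varepsilon(x,r)<\delta$ for some $r\le r_1$. By induction, Lemma 4 applies at every radius $\rho^jr$, and
$$\varepsilon(x,\rho^jr)\le\rho^{j\gamma}\delta+\delta^{-1}\sum_{i=0}^{j-1}\rho^{(j-1-i)\gamma}\omega(\rho^ir).$$
The sum is at most $C\eta(\rho^jr)$. With (1) and (5), we conclude that for $x\in K$ and $r\le r_1$,
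$$\varepsilon(x,r)<\delta\quad\Longrightarrow\quad\varepsilon(x,s)\le Cr^{-\gamma}\eta(s)\ \text{ for all }s\le r\quad\Longrightarrow\quad x\in\mathrm{Reg}.\tag{7}$$

**Proof of part (i).** Let $x_0\in\mathrm{Reg}$, and let $K$ be a compact neighbourhood of $x_0$ in $\Gamma$. The first condition in (7) holds at $x_0$ for some $r\le r_1$, and it is open in $x$. So $\mathrm{Reg}$ is relatively open. After shrinking $K$,
$$\varepsilon(x,s)\le C\eta(s)\qquad\text{for all }x\in K\text{ and small }s.\tag{8}$$

By (8) and Lemma 1, every $K$-limit has the form $H_{e,0}$. Undoing the maps $T_{x_k}$, we see that every sequence $x_k\in K$, $r_k\to0$ has a subsequence along which
$$r_k^{-2}u(x_k+r_ky)\to\tfrac c2(y\cdot e)_+^2,\qquad c=\frac{f(x)}{A(x)e\cdot e},\tag{9}$$
for some unit vector $e$, where $x=\lim x_k$.

*The normal.* Consider the first moment
$$\mu(x,r)=\int_{B_1}y\,r^{-2}u(x+ry)\,dy.$$
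By (9), $|\mu|$ is bounded away from zero for $x\in K$ and small $r$. Set $\nu(x,r)=\mu/|\mu|$. In (9) we then have $e=\lim\nu(x_k,r_k)$.

By (8), applied at a radius comparable to $r$, there is a nonconstant affine function $\ell$ with
$$\int_{B_{2r}(x)}\big|u-\tfrac12\ell_+^2\big|\le Cr^{n+2}\eta(r).$$
The first moment of $\frac12\ell_+^2$ on any ball, taken about its centre, is a nonnegative multiple of $\nabla\ell$ by symmetry and monotonicity. Let $x'\in K$, $|x'-x|\le r$ and $r/2\le r'\le r$. Then $\mu(x,r)$ and $\mu(x',r')$ lie within $C\eta(r)$ of the same ray, so
$$|\nu(x,r)-\nu(x',r')|\le C\eta(r).$$
Summing over dyadic radii and using (1), we find that $\nu(x,r)$ has a limit $\nu(x)$ as $r\to0$, with $|\nu(x,r)-\nu(x)|\le C\sigma(r)$. Taking $r=r'=|x-x'|$ gives
$$|\nu(x)-\nu(x')|\le C\sigma(|x-x'|).$$
In particular, $e=\nu(x)$ in (9). This proves the convergence stated in (i).

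*The graph.* Fix $x\in K$ and $\tau\in(0,1)$. For $x'\in K$ and $z\ne x'$, both sufficiently close to $x$, we claim that
$$\begin{aligned}(z-x')\cdot\nu(x)\ge\tau|z-x'|&\ \Longrightarrow\ u(z)>0,\\ (z-x')\cdot\nu(x)\le-\tau|z-x'|&\ \Longrightarrow\ u=0\text{ near }z.\end{aligned}\tag{10}$$
Indeed, given counterexamples $x_k',z_k\to x$, apply (9) with centres $x_k'$ and radii $|z_k-x_k'|$. Uniform convergence rules out failure of the first line. Together with (3), it rules out failure of the second. In both cases of (10), $z\notin\Gamma$.

Take $x=x_0$ and $\tau=\frac12$. With $x'=x_0$, (10) shows that every line parallel to $\nu(x_0)$ and close to $x_0$ meets $\Gamma$ near $x_0$. With general $x'$, it shows that any two points of $\Gamma$ near $x_0$ satisfy
$$|(z-x')\cdot\nu(x_0)|\le\tfrac12|z-x'|.$$
So $\Gamma$ is a Lipschitz graph near $x_0$.

Taking $x'=x$ and letting $\tau\to0$ shows that this graph has tangent plane $\nu(x)^\perp$ at each of its points $x$. Since $\nu$ is continuous, the graph is $C^1$.

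Finally, if $f\in C^{0,\beta}$, then $\sigma(s)\le Cs^{\min\{\alpha,\beta\}}$, because $\gamma>\alpha$. ∎

## 5. Singular points

Now let $K$ be a compact subset of $\mathrm{Sing}$. Every $K$-limit is a polynomial $\frac12Qy\cdot y$ with $Q\ge0$ and $\operatorname{tr}Q=1$. Otherwise Lemma 3 would give $\varepsilon(x_k,Rr_k)<\delta$ for some fixed $R$ and all large $k$, and $x_k$ would be regular by (7).

Put $M(x,r)=M_{u_{x,r}}(1)$. This function is bounded and continuous for $x\in K$ and small $r>0$. If $u_{x_k,r_k}\to\frac12Qy\cdot y$, then $M(x_k,r_k)\to Q$. By compactness,
$$\sup_{x\in K}\big\|u_{x,r}-\tfrac12M(x,r)y\cdot y\big\|_{C^1(\overline B_1)}\to0\qquad\text{as }r\to0.\tag{11}$$
It remains to show that $M(x,r)$ converges. We use the Frobenius norm on matrices.

**Lemma 5.** *Let $P$ be symmetric and positive definite, with trace $1$. There is $r_P>0$ such that, for $x\in K$ and $0<s<r\le r_P$,*
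$$|M(x,s)-P|^2\le|M(x,r)-P|^2+C\sigma(r).$$

*Proof.* Near $y=0$, let $v(y)=u(x+T_xy)$ and $E=\Delta v-\chi_{\{v>0\}}$. Then $M(t):=M(x,t)=M_v(t)$ and $E(ty)=E_{x,t}(y)$.

By Lemma 2, $M$ is locally absolutely continuous, with
$$M'(t)=\int_{\partial B_t}\big(\chi_{\{v=0\}}-E\big)\kappa\qquad\text{for a.e. }t.$$
Since $M-P$ has trace zero, the chain rule gives
$$|M(r)-P|^2-|M(s)-P|^2=\frac2{|B_1|}\int_{B_r\setminus B_s}\big(\chi_{\{v=0\}}-E\big)\big(P\theta\cdot\theta-M(|y|)\theta\cdot\theta\big)\frac{dy}{|y|^n}.$$

If $v(y)=0$, then $u_{x,|y|}(\theta)=0$. By (11), $M(|y|)\theta\cdot\theta$ is then smaller than the least eigenvalue of $P$, provided $|y|\le r_P$ with $r_P$ small. So the term containing $\chi_{\{v=0\}}$ is nonnegative.

By (4) and (1), the term containing $E$ has absolute value at most
$$C\int_{B_r}\frac{|E|}{|y|^n}\,dy\le C\sum_{j\ge0}\|E_{x,2^{-j}r}\|_{L^1(B_1)}\le C\sum_{j\ge0}\omega(2^{-j}r)\le C\sigma(r).\qquad∎$$

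**Proof of part (ii).** Fix $x_0\in K$, and let $Q$ be a subsequential limit of $M(x_0,r)$ as $r\to0$. Then $\operatorname{tr}Q=1$, and $Q\ge0$ by (11).

Given $\tau>0$, choose a positive definite $P$ of trace $1$ with $|P-Q|<\tau$. Then choose $r\le r_P$ along the subsequence so that
$$|M(x_0,r)-P|^2+C\sigma(r)<\tau^2.$$
By continuity, the same inequality holds for all $x\in K$ near $x_0$. Lemma 5 gives $|M(x,s)-Q|<2\tau$ for these $x$ and all $s\le r$.

Thus $M(x,s)\to Q=:Q(x_0)$ as $(x,s)\to(x_0,0)$. This holds at every point of the compact set $K$. Hence $Q(\cdot)$ is continuous, and $M(\cdot,s)\to Q(\cdot)$ uniformly on $K$.

Set $G(x)=T_x^{-1}Q(x)T_x^{-1}$. This matrix is nonnegative, nonzero and continuous in $x$. By (11),
$$r^{-2}u(x+ry)\to\tfrac12G(x)y\cdot y\quad\text{in }C^1_{\rm loc},\ \text{ uniformly for }x\in K.$$
In particular, $\nabla u(z)=G(x)(z-x)+o(|z-x|)$ uniformly for $x\in K$. Since $\nabla u=0$ on $K$, the hypothesis of (W) holds. We obtain $F\in C^1(\mathbb R^n;\mathbb R^n)$ with $F=0$ and $DF=G$ on $K$.

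Let $x_0\in S_k$. Since $\mathrm{Sing}$ is relatively closed in $\Omega$, we may take $K=\mathrm{Sing}\cap\overline B_d(x_0)$ with $d$ small. The matrix $DF(x_0)$ has rank $n-k$, so some $n-k$ components of $F$ have independent gradients at $x_0$. By the implicit function theorem, their common zero set is a $k$-dimensional $C^1$ submanifold near $x_0$. It contains all singular points near $x_0$. Countably many of these neighbourhoods cover $S_k$.

This completes the proof of the Theorem. ∎

## 6. Two remarks

Neither remark is used in the proof above.

### 6.1 The normal need not be absolutely continuous along curves

On the closed upper half-plane $\overline{\mathbb H}\subset\mathbb C$, let
$$g(\zeta)=\lambda\sum_{j\ge1}2^{-j/2}e^{i2^j\zeta},\qquad \Phi(\zeta)=\int_0^\zeta e^{g}.$$
The function $g$ is $C^{0,1/2}$ on $\overline{\mathbb H}$ and holomorphic inside. Choose $\lambda>0$ so small that $|\Phi'-1|\le\frac12$. Then $\Phi$ is a bi-Lipschitz conformal map of $\mathbb H$ onto the region above a $C^1$ graph.

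Put $u=\frac12(\operatorname{Im}\Phi^{-1})^2$ in that region and $u=0$ elsewhere. Then $u\in C^1$ and $\Delta u=f\chi_{\{u>0\}}$, where $f=|\Phi'\circ\Phi^{-1}|^{-2}$. This $f$ extends to a $C^{0,1/2}$ function on the plane with a positive lower bound. By convexity of the energy, $u$ is the minimizer in $B_1$ with its own boundary values, for $A=I$, $\psi=0$ and $h=f$.

Hypotheses (H1)–(H4) hold, and every free boundary point is regular. However, the tangent angle at $\Phi(t)$ is
$$\lambda\sum_{j\ge1}2^{-j/2}\sin(2^jt),$$
which is nowhere differentiable [H]. So the normal is not absolutely continuous on any arc.

### 6.2 The quasi-monotonicity formulas

The two formulas of [FGS] also follow from (4), for small $r$. Let $v=u_{x,r}$ and $\dot v=y\cdot\nabla v-2v$, and put
$$\mathcal W(v)=\int_{B_1}\big(|\nabla v|^2+2v\big)-2\int_{\partial B_1}v^2.$$
Since $\dot v=0$ on $\{v=0\}$, integration by parts gives
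$$r\frac d{dr}\mathcal W(v)=2\int_{\partial B_1}\dot v^2-2\int_{B_1}E_{x,r}\,\dot v\ \ge\ 2\int_{\partial B_1}\dot v^2-C\omega(r).$$
Similarly, for a quadratic form $q\ge0$ with $\Delta q=1$,
$$\frac r2\frac d{dr}\int_{\partial B_1}(v-q)^2=\mathcal W(v)-\mathcal W(q)+\int_{B_1}\big(q\chi_{\{v=0\}}+(v-q)E_{x,r}\big).$$
The value $\mathcal W(q)=\int_{B_1}q$ is the same for all such $q$. At a singular point it therefore equals $\lim_{r\to0}\mathcal W(u_{x,r})$, and the right-hand side is at least $-C\omega(r)-C\int_0^r\omega(t)\,dt/t$.

## References

- **[AF]** G. Andreucci, M. Focardi, *The classical obstacle problem with Hölder continuous coefficients*, Nonlinear Anal. 226 (2023), 113139.
- **[ALS]** J. Andersson, E. Lindgren, H. Shahgholian, *Optimal regularity for the no-sign obstacle problem*, arXiv:1105.0717.
- **[ASW]** J. Andersson, H. Shahgholian, G. S. Weiss, *The singular set of higher dimensional unstable obstacle type problems*, arXiv:1207.3398.
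- **[B]** I. Blank, *Sharp results for the regularity and stability of the free boundary in the obstacle problem*, Indiana Univ. Math. J. 50 (2001).
- **[BH]** I. Blank, Z. Hao, *The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators*, Comm. Anal. Geom. 23 (2015).
- **[C1]** L. A. Caffarelli, *The regularity of free boundaries in higher dimensions*, Acta Math. 139 (1977).
- **[C2]** L. A. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998).
- **[CLW]** S. Chen, Y. Li, X. Wang, *Uniqueness of blow-ups for the superconductivity free boundary problem*, preprint (cited from memory; details not verified).
- **[FGeS]** M. Focardi, M. S. Gelli, E. Spadaro, *Monotonicity formulas for obstacle problems with Lipschitz coefficients*, arXiv:1306.2127.
- **[FGS]** M. Focardi, F. Geraci, E. Spadaro, *Quasi-monotonicity formulas for classical obstacle problems with Sobolev coefficients and applications*, arXiv:1806.03179.
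- **[FR]** X. Fernández-Real, X. Ros-Oton, *Regularity Theory for Elliptic PDE*, arXiv:2301.01564.
- **[Ge]** F. Geraci, *The classical obstacle problem with coefficients in fractional Sobolev spaces*, arXiv:1709.01003.
- **[GT]** D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- **[H]** G. H. Hardy, *Weierstrass's non-differentiable function*, Trans. Amer. Math. Soc. 17 (1916).
- **[LM]** E. Lindgren, R. Monneau, *Pointwise regularity of the free boundary for the parabolic obstacle problem*, arXiv:1305.7349.
- **[M1]** R. Monneau, *On the number of singularities for the obstacle problem in two dimensions*, J. Geom. Anal. 13 (2003).
- **[M2]** R. Monneau, *Pointwise estimates for Laplace equation. Applications to the free boundary of the obstacle problem with Dini coefficients*, J. Fourier Anal. Appl. 15 (2009).
- **[SY]** O. Savin, H. Yu, *Regularity of the singular set in the fully nonlinear obstacle problem*, J. Eur. Math. Soc. 25 (2023).
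- **[We]** G. S. Weiss, *A homogeneity improvement approach to the obstacle problem*, Invent. Math. 138 (1999).
- **[Wh]** H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934).
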